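\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mex}{\mathrm{mex}}
\newcommand{\forb}{\mathrm{Forb}}

\title{On the edit distance and Tur\'an's theorem with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diwan and Mubayi conjectured that a red graph and a blue graph on the same $n$ vertices, each with more than $(1-1/k)n^2/2$ edges, contain every red--blue colored $K_{k+1}$, apart from some colorings of $K_4$, $K_6$ and $K_8$. We settle the asymptotic form of this conjecture when every pair of vertices has at least one color. This follows from a sharp theorem on edit distance: for all but $18$ graphs $H$ with at least two vertices, the edit distance function of $\forb(H)$ has maximum at least $1/(|V(H)|-1)$. We compute the maximum for the $18$ exceptions.

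When uncolored pairs are allowed, we prove the conjecture, with the exact Tur\'an number and for every $n$, for all but an exponentially small proportion of the colorings of $K_{k+1}$. For every coloring we prove it with $1/k$ replaced by $(1-o(1))/k$. The full conjecture is not settled here.
\end{abstract}

\section{Introduction}

Diwan and Mubayi \cite{DM} proposed a two-colored version of Tur\'an's theorem in which the forbidden clique is colored arbitrarily. They proved it for cliques of order $k+1\le5$, and for colorings of $K_{k+1}$ that contain a monochromatic $K_k$. Lamaison, M\"uyesser and Tait \cite{LMT} later gave an Erd\H{o}s--Stone type upper bound for general colored graphs. For cliques, it gives the right order for the density of missing edges but not the conjectured constant.

Marchant and Thomason \cite{MT} developed a weighted theory of such problems and related it to the edit distance, which was introduced by Axenovich, K\'ezdy and Martin \cite{AKM} and by Alon and Stav \cite{AS}. For a graph $H$ on $h$ vertices, the bound of \cite{AKM} shows that the maximum normalized edit distance from $\forb(H)$ is at least $\frac1{2(h-1)}$. The conjecture calls for twice this amount.

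Our starting point is an argument of Martin and McKay \cite{MM} for $K_{2,t}$. They take an optimally weighted colored regularity graph, a vertex of largest weight, and a heaviest gray neighbor of that vertex. The exact weighted degrees then force a gray book. We iterate this choice and apply it to an arbitrary graph $H$. In particular, we
\begin{itemize}
\item Find, for every $h$, the least value of the maximum edit distance from $\forb(H)$ over all $h$-vertex graphs $H$.
\item Deduce the asymptotic form of the conjecture when no pair is uncolored, with the exact list of exceptions.
\item Prove the conjecture itself for almost all colorings, and for a family of colorings with a large monochromatic clique.
\item Obtain the conjectured constant, as $k\to\infty$, for all colorings.
\end{itemize}

\subsection{Definitions}

Throughout, $H$ is a graph on $h=k+1\ge2$ vertices. Its chromatic number is $\chi(H)$, and $\theta(H)=\chi(\overline H)$ is the least number of cliques that partition $V(H)$. We identify $H$ with the coloring of $K_h$ in which the edges of $H$ are red and the other pairs are blue.

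\begin{defn}
A \textbf{host} is a pair $(R,B)$ of graphs on the same vertex set. It is \textbf{complete} if every pair of vertices lies in $R\cup B$. It \textbf{contains} $H$ if some injection sends the edges of $H$ into $R$ and the nonedges of $H$ into $B$. The maximum of $\min\{|R|,|B|\}$ over $n$-vertex hosts not containing $H$ is $\mex(n,H)$, and the maximum over complete such hosts is $\mex_c(n,H)$.
\end{defn}

Taking $R$ and $B$ to be the same Tur\'an graph shows that $\mex(n,H)\ge\ex(n,K_h)$.

\begin{conj}[Diwan--Mubayi \cite{DM}]\label{conj}
Apart from certain colorings with $h\in\{4,6,8\}$, every $H$ satisfies $\mex(n,H)\le(1-1/k)n^2/2$.
\end{conj}

Let $\forb(H)$ be the set of graphs with no induced copy of $H$. Let $\mathrm{dist}(G,H\text{-free})$ be the least number of edge additions and deletions that put $G$ in $\forb(H)$.

\begin{defn}[Balogh--Martin \cite{BM}]
The \textbf{edit distance function} of $\forb(H)$ is
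$$\ed_H(p)=\lim_{n\to\infty}\max\left\{\mathrm{dist}(G,H\text{-free}):|V(G)|=n,\ |E(G)|=\lfloor p\tbinom n2\rfloor\right\}/\tbinom n2 .$$
Its maximum on $[0,1]$ is denoted $d^*_H$.
\end{defn}

This function is continuous and concave \cite{BM}, and $\ed_{\overline H}(p)=\ed_H(1-p)$.

\begin{defn}
Let $\mathcal B$ be the family of graphs in which every component is $K_{j,j}$ for some $j\ge1$, where $j$ may depend on the component. A graph $H$ is \textbf{exceptional} if $h\in\{4,6,8\}$ and $H$ or $\overline H$ is in $\mathcal B$.
\end{defn}

There are $2$, $6$ and $10$ exceptional graphs of order $4$, $6$ and $8$, respectively.

\subsection{New results}

\begin{thm}\label{thm:main}
If $H$ is not exceptional, then $d_H^*\ge\frac1{h-1}$. If $H$ is exceptional and $h=2m$, then
$$d^*_H=\frac1{(1+\sqrt{m-1})^2}<\frac1{h-1}.$$
\end{thm}

The first bound is attained by $K_h$, and also by $K_{2,t}$ for odd $t$ \cite{MM}. The values for $C_4$ and $K_{3,3}$ were already known \cite{AKM,BM}.

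\begin{cor}\label{cor:complete}
If $H$ is not exceptional, then $\mex_c(n,H)\le(1-1/k+o(1))\binom n2$ as $n\to\infty$. If $H$ is exceptional and $h=2m$, then
$$\mex_c(n,H)=\left(1-(1+\sqrt{m-1})^{-2}+o(1)\right)\tbinom n2,$$
and the bound of Conjecture \ref{conj} fails for $H$.
\end{cor}

One step of the proof computes part of the edit distance function. The case $H=K_{2,t}$ is Theorem 5 of \cite{MM}.

\begin{thm}\label{thm:line}
If $\theta=\theta(H)\ge(h+1)/2$, then $\ed_H(p)=\frac{1-p}{\theta-1}$ for all $p\ge\frac{h-\theta}{h-1}$.
\end{thm}

The remaining results concern arbitrary hosts. Call $H$ \textbf{flexible} if, for each $c=0,1,\dots,\lfloor h/2\rfloor$, there are $\lfloor h/2\rfloor$ disjoint pairs of vertices of which exactly $c$ are red.

\begin{thm}\label{thm:flex}
If $H$ is flexible, then every $n$-vertex host not containing $H$ has $|R|+|B|\le2\,\ex(n,K_h)$. Hence $\mex(n,H)=\ex(n,K_h)$ for every $n$.
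\end{thm}

\begin{prop}\label{prop:flex}
If $h$ is odd and each color of $H$ contains a matching of size $(h-1)/2$, then $H$ is flexible. For all $h$, the proportion of colorings of $K_h$ that are not flexible is $e^{-\Omega(h)}$.
\end{prop}

\begin{thm}\label{thm:cover}
Suppose that $H$ has both a matching of size $s$ and a vertex cover of size $s$, where $1\le s\le k/5$. Then $\mex(n,H)\le(1-1/k)n^2/2$ for every $n$.
\end{thm}

By K\"onig's theorem, this covers every bipartite $H$ whose matching number is between $1$ and $k/5$. The case $s=1$ is the monochromatic clique case of \cite{DM}.

\begin{thm}\label{thm:asym}
For every $\varepsilon\in(0,1)$ there is a $k_0$ such that, for all $k\ge k_0$, all $H$ on $k+1$ vertices and all $n$, we have $\mex(n,H)\le\left(1-\frac{1-\varepsilon}k\right)\frac{n^2}2$.
\end{thm}

\subsection{CRGs and background}

\begin{defn}[Alon--Stav \cite{AS}]
A \textbf{colored regularity graph (CRG)} is a complete graph $K$ with white and black vertices and with white, black and gray edges. We say that $H$ \textbf{embeds} in $K$ if there is a map $V(H)\to V(K)$ that sends each edge to a black vertex or to a black or gray edge, and each nonedge to a white vertex or to a white or gray edge.
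\end{defn}

The matrix $M_K(p)$ has entry $p$ for each white vertex or edge, $1-p$ for each black vertex or edge, and $0$ for each gray edge. Vertices give the diagonal entries. Let $g_K(p)$ be the minimum of $\x^TM_K(p)\x$ over probability vectors $\x$. The CRG is \textbf{$p$-core} if deleting any nonempty set of vertices increases $g_K(p)$. We write $\x(S)$ for the total weight of a set $S$.

Let $K(a,c)$ be the CRG with $a$ white vertices, $c$ black vertices and all edges gray. Then
\begin{equation}\label{eq:gray}
g_{K(a,c)}(p)=\left(\frac ap+\frac c{1-p}\right)^{-1}.
\end{equation}
A graph embeds in $K(a,c)$ exactly when its vertices can be partitioned into $a$ independent sets and $c$ cliques, some possibly empty. We then call the graph \textbf{$(a,c)$-colorable}.

\subsection{Organization}

Section \ref{sec:past} collects the known facts that we need. Section \ref{sec:prelim} contains the greedy lemma and some facts about graphs. Theorems \ref{thm:main} and \ref{thm:line} and Corollary \ref{cor:complete} are proved in Section \ref{sec:complete}. Section \ref{sec:arb} treats arbitrary hosts, and Section \ref{sec:conc} describes what remains open.

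\section{Applications of past results}\label{sec:past}

\begin{thm}[Balogh--Martin \cite{BM}; Marchant--Thomason \cite{MT}]\label{thm:core}
For $0<p<1$, the value $\ed_H(p)$ is the minimum of $g_K(p)$ over all CRGs $K$ in which $H$ does not embed, and a $p$-core CRG attains it. If $p\le1/2$, a $p$-core CRG has no black edges, and each of its white edges joins two black vertices. A $1/2$-core CRG has only gray edges.
\end{thm}

The next lemma is the standard symmetrization step; see Sidorenko \cite{Sid} and Martin \cite{Mar}. Martin and Riasanovsky \cite{MR} use its second part to exclude small configurations, as we will.

\begin{lem}\label{lem:sym}
Let $M$ be a real symmetric matrix. Among the probability vectors minimizing $\x^TM\x$, let $\x$ have minimal support $S$, and let $\gamma$ be the minimum value. Then
\begin{enumerate}
\item $(M\x)_v=\gamma$ for each $v\in S$, and
\item $\z^TM\z>0$ for each nonzero $\z$ that is supported on $S$ and has sum zero.
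\end{enumerate}
\end{lem}

\begin{proof}
Moving weight between two elements of $S$ cannot lower the value, which gives (1). Hence $(\x+t\z)^TM(\x+t\z)=\gamma+t^2\z^TM\z$. If (2) failed, increasing $t$ until a coordinate vanished would give a minimizer with smaller support.
\end{proof}

Let $0<s\le r$ be real numbers and $p=s/(s+r)$. We call $K$ \textbf{$(s,r)$-light} if it is $p$-core and $\gamma:=(s+r)g_K(p)<1$. By Theorem \ref{thm:core}, if $H$ embeds in every $(s,r)$-light CRG, then $\ed_H(p)\ge1/(s+r)$.

Let $K$ be $(s,r)$-light, with optimal vector $\x$. For a black vertex $v$, let $N[v]$ consist of $v$ and the vertices joined to it by white edges. Apply Lemma \ref{lem:sym} to $(s+r)M_K(p)$. Each white vertex has weight $\gamma/s$, and each black vertex $v$ satisfies
\begin{equation}\label{eq:deg}
\x(N[v])=\frac\gamma s-\frac{r-s}s\,\x(v)\qquad\text{and}\qquad\x(v)\le\frac\gamma r .
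\end{equation}

\section{Preliminary results and observations}\label{sec:prelim}

We first iterate the choice of a heaviest vertex from \cite{MM}.

\begin{lem}\label{lem:greedy}
Let $K$ be $(s,r)$-light with $a$ white vertices, and let $j\ge0$ be an integer with $a+j\le s$. Then there are black vertices $v_1,\dots,v_j$, pairwise joined by gray edges, such that the set $U$ of black vertices joined to all of them by gray edges is nonempty. Moreover, if $\xi$ is the largest weight in $U$, then
$$\x(U)\ge1-\frac{(a+j)\gamma}s+\frac{r-s}s\,j\xi .$$
\end{lem}

\begin{proof}
Let $U_0$ be the set of black vertices. Let $v_i$ be a heaviest vertex of $U_{i-1}$, and put $U_i=U_{i-1}\setminus N[v_i]$. By (\ref{eq:deg}), for $i\le j$,
$$\x(U_i)\ge1-\frac{(a+i)\gamma}s+\frac{r-s}s\sum_{l\le i}\x(v_l)>0 .$$
So every choice is possible. Take $U=U_j$, and note that $\x(v_l)\ge\xi$ for each $l$.
\end{proof}

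The next three lemmas describe when a graph is $(a,c)$-colorable.

\begin{lem}\label{lem:ng}
If $a\ge1$, $c\ge0$ and $a+c\ge|V(G)|-\theta(G)+1$, then $G$ is $(a,c)$-colorable.
\end{lem}

\begin{proof}
For $c=0$ this is the Nordhaus--Gaddum inequality $\chi(G)+\theta(G)\le|V(G)|+1$ \cite{NG}. Let $c\ge1$. If $G$ has no edge, one independent set suffices. Otherwise use an edge as one of the cliques. Deleting its ends lowers $\theta$ by at most $1$, so it lowers $|V(G)|-\theta(G)$ by at least $1$. Now apply induction on $c$.
\end{proof}

\begin{lem}\label{lem:odd}
If $a,c\ge1$ and $|V(G)|\le2(a+c)-1$, then $G$ is $(a,c)$-colorable.
\end{lem}

\begin{proof}
Every graph on at most three vertices is $(1,1)$-colorable. Otherwise we may assume, by complementation, that $c\ge2$. Either $G$ has no edge, or we use an edge as a clique and apply induction.
\end{proof}

\begin{lem}\label{lem:even}
Let $h=2m$ and $\chi(H),\theta(H)\le m$. If $H$ is not $(a,c)$-colorable for some $a+c=m$, then $H$ or $\overline H$ is in $\mathcal B$.
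\end{lem}

\begin{proof}
The hypotheses force $a,c\ge1$. If $c\ge2$, then $H$ is triangle-free, since we could otherwise delete a triangle and apply Lemma \ref{lem:odd}. Likewise, if $a\ge2$, then $\overline H$ is triangle-free. Both cannot occur, because then $h\ge8$ while $R(3,3)=6$. By complementation, assume $a=1$.

The only $4$-vertex graphs that are not $(1,1)$-colorable are $C_4$ and $2K_2$. This settles $m=2$, so let $m\ge3$. Then $H$ is triangle-free, and $\theta(H)\le m$ gives a perfect matching. Any two edges of any perfect matching induce $C_4$ or $2K_2$, since otherwise $H$ would be $(1,m-1)$-colorable. Call the two edges \emph{linked} if they induce $C_4$.

Fix a perfect matching and an edge $u_0w_0$ of it. Label the matching edges linked to it as $u_iw_i$, so that $u_0w_i$ and $u_iw_0$ are edges. Take two of them, $u_iw_i$ and $u_jw_j$. Replacing $u_0w_0,u_iw_i$ by $u_iw_0,u_0w_i$ gives another perfect matching. Its edges $u_iw_0$ and $u_jw_j$ are joined by $u_jw_0$, so they induce $C_4$. Thus $u_iw_j$ is an edge.

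It follows that linking is transitive, and that the component of $u_0$ contains all edges $u_iw_j$. It contains no others, as $H$ is triangle-free. Therefore $H\in\mathcal B$.
\end{proof}

A \emph{double star} is the six-vertex tree with two adjacent vertices of degree $3$.

\begin{lem}\label{lem:k33}
Let $G$ be a nonempty graph with minimum degree at least $3$, no induced $2K_2$ and no induced double star. Then $G$ contains $K_3$ or $K_{3,3}$.
\end{lem}

\begin{proof}
Suppose that $G$ is triangle-free. If $G$ is bipartite, the neighborhoods of the vertices on one side are nested, since there is no induced $2K_2$. That side has at least three vertices and the smallest neighborhood has at least three, so $G$ contains $K_{3,3}$.

Otherwise $G$ is a blow-up of $C_5$, as in \cite{CGTT}; we include the argument. A shortest odd cycle is induced, so it is a $5$-cycle $c_1\cdots c_5$. Every vertex has at most two neighbors on it, and these are not consecutive. A vertex whose only neighbor on the cycle is $c_1$ forms an induced $2K_2$ with $c_1,c_3,c_4$. A vertex with no neighbor on the cycle forms one with any neighbor of its own and a cycle edge which that neighbor misses.

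So $V(G)$ splits into classes $V_i$, where the vertices of $V_i$ are adjacent to $c_{i-1}$ and $c_{i+1}$. Triangle-freeness allows edges only between consecutive classes. If $u\in V_1$ and $u'\in V_2$ were nonadjacent, then $uc_5$ and $u'c_3$ would be an induced $2K_2$. By symmetry, consecutive classes are completely joined.

Since $|V_{i-1}|+|V_{i+1}|\ge3$, any two classes of size $1$ are consecutive. So at least three classes have size at least $2$, and two of these are not consecutive, say $V_1$ and $V_4$. Two vertices from each of them, together with $c_2$ and $c_3$, induce a double star. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:line}}\label{sec:complete}

\subsection{Graphs that need many cliques}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Put $s=h-\theta$ and $r=\theta-1$, so that $s\le r$ and $s+r=h-1$. If $s=0$, then $H$ has no edges and the statement is Tur\'an's theorem. Let $s\ge1$, and let $K$ be $(s,r)$-light with $a$ white vertices. We show that $H$ embeds in $K$.

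\medskip\noindent\textbf{Case 1:} $a=0$.

Lemma \ref{lem:greedy} with $j=s$ gives $\x(U)>(r-s)\xi$. Hence $|U|\ge r-s+1$.

Partition $H$ into $\theta=r+1$ cliques. At most $h-\theta=s$ of them have more than one vertex, so at least $r-s+1$ are singletons. The singletons are pairwise nonadjacent, by the minimality of $\theta$. Map $r-s+1$ of them to distinct vertices of $U$, and map the other $s$ cliques to $v_1,\dots,v_s$. The edges inside $U$ are white or gray, and all other edges used are gray. So this is an embedding.

\medskip\noindent\textbf{Case 2:} $a\ge1$.

If $a\le s$, Lemma \ref{lem:greedy} with $j=s-a$ shows that $K$ contains $K(a,s+1-a)$. If $a>s$, then $K$ contains $K(s+1,0)$. In either case $H$ embeds, by Lemma \ref{lem:ng}.

\medskip
Thus $\ed_H(p)\ge\frac1{h-1}=\frac{1-p}{\theta-1}$ at $p=\frac s{h-1}$. By concavity and $\ed_H(1)\ge0$, the bound $\ed_H(p)\ge\frac{1-p}{\theta-1}$ extends to all larger $p$. The reverse inequality follows from (\ref{eq:gray}), because $H$ does not embed in $K(0,\theta-1)$.
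\end{proof}

\subsection{Bipartite graphs with a perfect matching}

\begin{lem}\label{lem:bip}
Let $H$ be a bipartite graph with a perfect matching of size $m\ge3$. Suppose that $0<s\le r\le2s$, that $\frac1s+\frac{m-1}r\le1$, and that
\begin{equation}\label{eq:cond}
1-\frac{m-2}s+\frac{(r-s)(m-3)}s\,\xi\ge2\xi\qquad\text{for all }\xi\in[0,1/r].
\end{equation}
Then $d_H^*\ge1/(s+r)$.
\end{lem}

\begin{proof}
Let $K$ be $(s,r)$-light with $a$ white vertices. We show that $H$ embeds in $K$. This is clear if $a\ge2$.

If $a=1$, the black vertices have total weight $1-\gamma/s>(m-1)/r$. By (\ref{eq:deg}) there are at least $m$ of them. Map one side of $H$ to the white vertex and the other side to distinct black vertices.

Now let $a=0$. Taking $\xi=0$ in (\ref{eq:cond}) gives $m-2\le s$, so Lemma \ref{lem:greedy} applies with $j=m-3$. Let $G$ be the graph of gray edges on $U$, and let $A$ be its adjacency matrix. By (\ref{eq:deg}) and (\ref{eq:cond}), the neighborhood in $G$ of any $u\in U$ has weight at least
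$$\x(U)-\frac\gamma s\ge1-\frac{(m-2)\gamma}s+\frac{(r-s)(m-3)}s\,\xi>2\xi .$$
So $G$ has minimum degree at least $3$.

On $U$, the matrix $(s+r)M_K(p)$ equals $(r-s)I+sJ-sA$, where $J$ is the all-ones matrix. By Lemma \ref{lem:sym}(2), every nonzero $\z$ on $U$ with sum zero satisfies
$$\z^TA\z<\frac{r-s}s\,\z^T\z\le\z^T\z .$$
For an induced $2K_2$, the vector that is $1$ on one edge and $-1$ on the other has $\z^TA\z=\z^T\z=4$. For an induced double star, the vector that is $1$ on one center and its leaves and $-1$ on the other three vertices has $\z^TA\z=\z^T\z=6$. So $G$ has neither, and by Lemma \ref{lem:k33} it contains $K_3$ or $K_{3,3}$.

Map $m-3$ edges of the perfect matching to $v_1,\dots,v_{m-3}$. If $G$ contains a triangle, map the other three matching edges to its vertices. If $G$ contains $K_{3,3}$, map their six ends to it bijectively, respecting the sides. Both maps are embeddings.
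\end{proof}

\subsection{The general bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $H$ is not exceptional. By complementation, assume $\theta(H)\ge\chi(H)$. If $\theta(H)\ge(h+1)/2$, then Theorem \ref{thm:line} at $p=\frac{h-\theta}{h-1}$ gives the bound. So let $\chi(H),\theta(H)\le h/2$, and put $m=\lceil h/2\rceil$.

\medskip\noindent\textbf{Case 1:} $H$ is $(a,c)$-colorable whenever $a+c=m$.

Every $1/2$-core CRG in which $H$ does not embed is some $K(a,c)$ with $a+c\le m-1$. By (\ref{eq:gray}), $\ed_H(1/2)\ge\frac1{2(m-1)}\ge\frac1{h-1}$.

\medskip\noindent\textbf{Case 2:} $H$ is not $(a,c)$-colorable for some $a+c=m$.

Here $a,c\ge1$, so $h=2m\ge4$ by Lemma \ref{lem:odd}. By Lemma \ref{lem:even} and complementation, we may assume $H\in\mathcal B$. Since $H$ is not exceptional, $m\ge5$. Take $s=m-2$ and $r=m+1$. The three hypotheses of Lemma \ref{lem:bip} become
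$$m+1\le2(m-2),\qquad\frac1{m-2}\le\frac2{m+1},\qquad\frac{3(m-3)}{m-2}\ge2,$$
and each is equivalent to $m\ge5$. Hence $d^*_H\ge\frac1{2m-1}$.

\medskip
Now let $H$ be exceptional. Assume $H\in\mathcal B$, and put $\rho=\sqrt{m-1}$. An independent set of $H$ misses a whole side of each component, so its deletion leaves $m$ pairwise nonadjacent vertices. Thus $H$ is not $(1,m-1)$-colorable. By (\ref{eq:gray}) and the Cauchy--Schwarz inequality,
$$\ed_H(p)\le\left(\frac1p+\frac{\rho^2}{1-p}\right)^{-1}\le\frac1{(1+\rho)^2}.$$

For $m=2$, the graph $H$ is $(a,c)$-colorable whenever $a+c=3$, so $\ed_H(1/2)\ge1/4$. For $m\in\{3,4\}$, take $s=1+\rho$ and $r=\rho(1+\rho)$. Then $s\le r\le2s$ and $\frac1s+\frac{m-1}r=1$. Condition (\ref{eq:cond}) is linear in $\xi$ and holds at $\xi=0$. At $\xi=1/r$ both sides equal $2-\sqrt2$ if $m=3$, and both equal $1-1/\sqrt3$ if $m=4$. Lemma \ref{lem:bip} gives $d^*_H\ge(1+\rho)^{-2}$.

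The three values are $1/4$, $3-2\sqrt2$ and $1-\sqrt3/2$. They are less than $1/3$, $1/5$ and $1/7$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Let $(R,B)$ be a complete $n$-vertex host not containing $H$. Place any graph with $\lfloor p\binom n2\rfloor$ edges on its vertex set by a random bijection. Delete the edges outside $R$, and add the nonedges outside $B$. As the host is complete, the new graph has its edges in $R$ and its nonedges in $B$, so it lies in $\forb(H)$. The expected number of changes is at most $\binom n2-\min\{|R|,|B|\}+1$. Therefore $\mex_c(n,H)\le(1-d^*_H+o(1))\binom n2$.

For exceptional $H\in\mathcal B$, take one part of size about $n/(1+\rho)$ whose pairs are only blue. Take $m-1$ further parts, each of size about $n/(\rho(1+\rho))$, whose pairs are only red. Give all other pairs both colors. This complete host does not contain $H$, because $H$ is not $(1,m-1)$-colorable. Each color misses $((1+\rho)^{-2}+o(1))\binom n2$ pairs. For $\overline H\in\mathcal B$, exchange the colors.
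\end{proof}

\section{Arbitrary hosts}\label{sec:arb}

\subsection{Flexible colorings}

Here we replace the optimal weight vector by an optimal subset, in the manner of Lov\'asz \cite{Lov}, and then use Tur\'an's induction.

\begin{proof}[Proof of Theorem \ref{thm:flex}]
For a set $S$ of vertices of the host, let $e(S)$ be the sum, over the pairs in $S$, of the number of colors the pair lacks. Put
$$f(n)=\tbinom n2-\ex(n,K_{k+1})=\sum_{i\ge1}\max\{n-ik,0\}.$$
We prove by induction on $n$ that the whole vertex set $V$ has $e(V)\ge2f(n)$. This is trivial for $n\le k$.

Choose $T\subseteq V$ to maximize $\frac32|T|-e(T)$. Then $T$ is nonempty. Deleting a vertex of $T$ lowers $e(T)$ by at most $1$, and adding a vertex raises it by at least $2$. So the pairs in $T$ that lack a color form a matching, and each lacks exactly one color.

Suppose that $|T|\ge h$. Take $h$ of its vertices, and let $c$ be the number of pairs among them that are only red. At most $\lfloor h/2\rfloor-c$ pairs among them are only blue. By flexibility, we can place disjoint pairs of $H$ of the right colors on all these pairs. Every other pair has both colors, so the host contains $H$, a contradiction.

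Hence $|T|\le k$. Since $f$ is nondecreasing,
$$e(V)\ge2(n-|T|)+e(V\setminus T)\ge2(n-k)+2f(n-k)=2f(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flex}]
Let $h$ be odd. Any maximum matching of $K_h$ can be changed into any other by replacing one pair at a time. Indeed, to create a missing pair $uv$, first make $u$ the uncovered vertex by giving its partner to the uncovered vertex, if necessary. Then replace the pair containing $v$ by $uv$. Pairs that are already correct are not disturbed. Along such a sequence from an all-blue matching to an all-red one, the number of red pairs takes every value.

Let $h=2m$. Suppose that $H$ has an induced four-vertex path whose deletion leaves perfect matchings in both colors. Perfect matchings of a complete graph are connected by switches of two pairs. So, on the remaining vertices, the possible numbers of red pairs run from $0$ to $m-2$ with gaps of at most $2$. The vertices of the path have perfect matchings with $0$, $1$ and $2$ red pairs. Hence $H$ is flexible.

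In a random coloring of $K_t$, a given color has a matching of size $\lfloor t/2\rfloor$ with probability $1-e^{-\Omega(t)}$. This is the standard consequence of Hall's theorem and a union bound, and it settles odd $h$. For even $h$, fix $\lfloor h/4\rfloor$ disjoint $4$-sets. With probability $1-e^{-\Omega(h)}$, one of them induces a path, and the complement of each of them has perfect matchings in both colors.
\end{proof}

\subsection{Colorings with a large monochromatic clique}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $r=k-s\ge4s$, and let $|R|,|B|>(1-1/k)n^2/2$. Let $M=kJ-sA_R-rA_B$, where $A_R$ and $A_B$ are the adjacency matrices. The uniform probability vector gives $M$ a value less than $1$. Take $\x$, $S$ and $\gamma<1$ from Lemma \ref{lem:sym}, and restrict the host to $S$.

By Lemma \ref{lem:sym}(2) with $\z=(1,-1)$, every pair in $S$ has a color. Suppose that $uv$ and $vw$ are only red, and that $uw$ is not only red. Then $\z=(1,-2,1)$ gives $\z^TM\z\le6k-8r+2s=8s-2r\le0$, which is impossible. So the pairs that are only red partition $S$ into cliques, which we call \emph{classes}.

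Let $Q(v)$ be the class of $v$. Let $W[v]$ consist of $v$ and the vertices joined to it only in blue. Lemma \ref{lem:sym}(1) reads
\begin{equation}\label{eq:host}
s\,\x(W[v])+r\,\x(Q(v))=\gamma .
\end{equation}
Put $U_0=S$. For $i=1,\dots,s$, choose $v_i\in U_{i-1}$ to maximize $b_i=\x(Q(v_i))$, and put $U_i=U_{i-1}\setminus(W[v_i]\cup Q(v_i))$. Each step removes weight at most $\gamma/s$, so all choices are possible. The pairs $v_iv_j$ have both colors, and $b_1\ge\dots\ge b_s$.

Let $Z=S\setminus\bigcup_iW[v_i]$. By (\ref{eq:host}),
$$\x(Z)>\frac rs\sum_ib_i\ge\sum_ib_i+(r-s)b_s .$$
Suppose that $Z$ meets exactly $t$ of the classes $Q(v_i)$. Then the part of $Z$ outside these classes has weight more than $(r-t)b_s$. This part lies in $U_s$, so every class meeting it has weight at most $b_s$. Hence $Z$ meets at least $r+1$ classes in all.

Choose a set $I\subseteq Z$ of $r+1$ vertices from distinct classes. All pairs in $I$ lie in $B$. Each pair $v_iu$ with $u\in I$ lies in $R$, and it also lies in $B$ unless $u\in Q(v_i)$.

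Let $a_1,\dots,a_s$ be the vertex cover of $H$. Each edge of the matching contains exactly one $a_i$; call its other end $a_i'$. Map $a_i$ to $v_i$. Map the other $r+1$ vertices, which are independent, bijectively to $I$, sending $a_i'$ to the vertex of $I\cap Q(v_i)$ whenever there is one. This is a copy of $H$.
\end{proof}

\subsection{An asymptotic bound for every coloring}

This bound is a direct application of the following theorem; see also Kang and Kelly \cite{KK}.

\begin{thm}[Glock--Sudakov \cite{GS}]\label{thm:gs}
For each $\delta>0$ there is an $\eta>0$ with the following property. Let the vertices of a graph be partitioned into independent blocks of size at least $(1+\delta)D$. Suppose that the average degree of the vertices in each block is at most $D$, and that each vertex has at most $\eta D$ neighbors in any one block. Then some independent set meets every block.
\end{thm}

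\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $|R|,|B|>(1-\frac{1-\varepsilon}k)\frac{n^2}2$. Each of $n-\deg_R(v)$ and $n-\deg_B(v)$ sums over $v$ to less than $(1-\varepsilon)n^2/k$. Put $D=(1-\varepsilon/2)n$, and take $\eta$ from Theorem \ref{thm:gs} with $\delta=\varepsilon/4$. Delete the vertices for which either quantity exceeds $\eta D$. There are at most $4n/(\eta k)$ of them. So, for large $k$, the remaining set $V'$ has size at least $(1-\varepsilon/4)n\ge(1+\delta)D$.

Form a graph with blocks $\{i\}\times V'$ for $i\in V(H)$. For $i\ne j$, join $(i,u)$ to $(j,v)$ if $u=v$ or if $uv$ lacks the color of $ij$. Each vertex has at most $\eta D$ neighbors in a block. The average degree in each block is at most $(1-\varepsilon)n^2/|V'|\le D$. An independent set meeting every block gives a copy of $H$.
\end{proof}

\section{Conclusion}\label{sec:conc}

\begin{itemize}
\item By Theorem \ref{thm:main}, the least value of $d^*_H$ over graphs of order $h\ge2$ is $1/(h-1)$, except that it is $1/4$, $3-2\sqrt2$ and $1-\sqrt3/2$ for $h=4$, $6$ and $8$.

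\item Conjecture \ref{conj} is not proved in full. Corollary \ref{cor:complete} covers every coloring, but it requires a complete host and has an error of $o(n^2)$. Theorems \ref{thm:flex} and \ref{thm:cover} have neither restriction, but they cover only the stated colorings.

\item The obstacle lies in Case 1 of the proof of Theorem \ref{thm:line}, which places a whole clique of $H$ on one black vertex. In an arbitrary host, two vertices joined only in red may have different neighborhoods, and a clique cannot be treated as a single vertex. We do not know how to avoid this for all $H$.
\end{itemize}

\end{document}
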